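# SMALL-ENERGY ANALYSIS FOR THE HALF-LINE MATRIX SCHRÖDINGER OPERATOR: NECESSARY AND SUFFICIENT CONDITIONS FOR DIFFERENTIABILITY

Claude

*Autonomous unpublished manuscript*

**Abstract**: The half-line matrix Schrödinger operator is studied with an arbitrary selfadjoint boundary condition and an integrable selfadjoint potential $V$ having only a finite first moment. A necessary and sufficient condition is given for the scattering matrix to be differentiable at zero energy, together with a formula for the derivative. The condition is explicit in terms of $V(x)-(\int_x^\infty V)^2$, and it covers both the generic and the exceptional case. A second condition characterizes the potentials for which the Jost matrix $J(k)$ and $kJ(k)^{-1}$ are both differentiable at $k=0$. The quadratic term may be omitted when $V$ has a finite moment of order $4/3$, and this exponent is sharp.

**Mathematics Subject Classification (2020):** 34L25, 34L40, 81U05

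**Keywords:** matrix Schrödinger equation, Jost matrix, scattering matrix, zero-energy resonance, scattering length

## 1. INTRODUCTION

We study the system
$$-\psi''+V(x)\,\psi=k^2\psi,\qquad x\in\mathbf R^+:=(0,+\infty),\tag{1.1}$$
with the boundary condition $-B^\dagger\psi(0)+A^\dagger\psi'(0)=0$, where the constant $n\times n$ matrices $A$ and $B$ obey
$$B^\dagger A=A^\dagger B,\qquad A^\dagger A+B^\dagger B>0.\tag{1.2}$$
The dagger is the matrix adjoint, $I$ is the identity matrix, and $|\cdot|$ is the operator norm. A prime and an overdot indicate derivatives in $x$ and $k$. We write $V\in L^1_\gamma$ if $(1+x)^\gamma|V(x)|$ is integrable on $\mathbf R^+$. The letter $c$ stands for positive constants independent of $x$ and $k$. *Throughout the paper, $V=V^\dagger$, $V\in L^1_1$, and (1.2) holds.*

Let $f(k,x)$ be the Jost solution, which behaves like $e^{ikx}I$ as $x\to+\infty$. The Jost matrix and the scattering matrix are
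$$J(k):=f(-k^*,0)^\dagger B-f'(-k^*,0)^\dagger A,\qquad S(k):=-J(-k)\,J(k)^{-1}.$$
The former is defined in the closed upper half plane $\overline{\mathbf C^+}$ and the latter on $\mathbf R$. Put $J_0:=J(0)$, let $P_-$ be the orthogonal projection onto the range of $J_0$, and let
$$P_+:=I-P_-,\qquad S_0:=P_+-P_-.$$
The case $P_+=0$ is called generic, and all other cases are called exceptional.

Aktosun, Klaus, and Weder proved in [2] that $S$ is continuous at $k=0$, and one has $S(0)=S_0$ [2,5]. In Theorems 5.1 and 7.6 of [3] they proved that $J(k)$, $kJ(k)^{-1}$, and $S(k)$ are differentiable at $k=0$ if $V\in L^1_2$. The same hypothesis is used in the monograph [5]. Weder [14] estimated $\dot S(k)$ near $k=0$ for $V\in L^1_\gamma$ with $2\le\gamma\le3$. For the scalar equation on the line, Egorova, Holzleitner, and Teschl [10] showed that $N+1$ finite moments place the $N$th derivative of the scattering matrix in the Wiener algebra. All of these are sufficient conditions.

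A converse is known for the scalar Dirichlet problem in the generic case, provided $V$ has one sign near infinity. The scattering length is then finite exactly when the second moment is finite. This result is due to Martin; see Chadan [8] and the related paper [12].

Our goal is to determine exactly when the conclusions of [3] hold within the whole class $L^1_1$. Define
$$Q(x):=\int_x^\infty V(t)\,dt,\qquad \widetilde V(x):=V(x)-Q(x)^2,$$
and, for real $k\ne0$,
$$\Gamma_e(k):=\int_0^\infty\frac{\sin^2kx}{k^2}\,\widetilde V(x)\,dx,\qquad
\Gamma_o(k):=\int_0^\infty\frac{2kx-\sin2kx}{2k^2}\,\widetilde V(x)\,dx.\tag{1.3}$$
We prove that **$S$ is differentiable at $k=0$ if and only if, as $k\to0$,**
$$P_+\Gamma_e(k)P_+\ \text{ and }\ P_-\Gamma_e(k)P_-\ \text{ converge},\qquad P_+\Gamma_o(k)P_-\to0.\tag{1.4}$$
We also prove that $J(k)$ and $kJ(k)^{-1}$ are both differentiable at $k=0$ if and only if $\Gamma:=\Gamma_e+i\Gamma_o$ converges. To our knowledge these criteria are new even for the scalar Dirichlet problem.

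Several of our tools have a long history. Section 4 uses a form of the variable phase method [7]. It also uses the passage to a first-order system through a Riccati representation of the potential, as in [11]. Oscillating potentials were analyzed by means of their primitives in [6,9]. The matrix $f(0,x)^\dagger f(0,x)-I$, which is central here, already appears in Theorem 3.1 of [3], where it is integrable. The new step is to show that differentiability of $S$ and condition (1.4) each force a weak decay of this matrix. That decay is just enough to control the nonlinear terms in the phase equation.

The plan is as follows. Section 2 collects facts about solutions of (1.1). Section 3 introduces the decay class and relates the zero-energy solution to $\widetilde V$. Section 4 obtains $J$ and $S$ from differential equations in $x$, and Section 5 derives their small-$k$ asymptotics. The main results, Theorems 6.1 and 6.2, are in Section 6. Section 7 treats conditionally convergent second moments, semidefinite potentials, the class $L^1_{4/3}$, and higher derivatives. The examples in Section 8 show that $4/3$ is sharp and that differentiability can depend on the boundary condition.

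## 2. PROPERTIES OF SOLUTIONS

This section records the known results that we use and introduces several zero-energy quantities. Let
$$\tau(x):=(1+x)^{-2}+\int_x^\infty|V(t)|\,dt.$$
This function is positive, continuous, decreasing, and integrable. Hence
$$x\,\tau(x)\to0\quad(x\to+\infty),\qquad \int_x^\infty\tau^{1+s}\le c\,\tau(x)^s\quad(s\ge0).\tag{2.1}$$
In particular $\widetilde V\in L^1_1$, so the integrals in (1.3) converge absolutely. Let $\varphi(k,x)$ be the solution of (1.1) with $\varphi(k,0)=A$ and $\varphi'(k,0)=B$. It is entire and even in $k$. We write $f_0(x):=f(0,x)$.

In the next proposition, (a) is from Chapter I of [1], and (b) and the continuity of $S$ are from [2]. For the rest see [5] or Sections 3–5 of [4].

**Proposition 2.1**

(a) *The function $f_0$ is bounded, $f_0(x)=I+\int_x^\infty(t-x)V(t)f_0(t)\,dt$, and*
$$f(k,x)=e^{ikx}I+\int_x^\infty K(x,t)\,e^{ikt}\,dt,\qquad |K(x,t)|\le c\,\tau\Big(\frac{x+t}2\Big).\tag{2.2}$$

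(b) *$J$ is analytic in $\mathbf C^+$ and continuous in $\overline{\mathbf C^+}$. It is invertible for small nonzero $k\in\overline{\mathbf C^+}$, and $J(k)^{-1}=O(1/k)$ there. For all real $k\neq0$ it is invertible and*
$$2ik\,\varphi(k,x)=f(k,x)J(-k)-f(-k,x)J(k).\tag{2.3}$$

(c) *$S$ is continuous on $\mathbf R$ and $S(-k)=S(k)^\dagger=S(k)^{-1}$. There is a constant matrix $S_\infty$ with $S(k)=S_\infty+O(1/k)$ as $k\to\pm\infty$.*

(d) *The function $F_s(t):=\frac1{2\pi}\int_{\mathbf R}[S(k)-S_\infty]e^{ikt}dk$ is integrable on $\mathbf R^+$. The bound states determine finitely many matrices $M_j$ and numbers $\kappa_j>0$ such that $F(t):=F_s(t)+\sum_jM_j^2e^{-\kappa_jt}$ satisfies the Marchenko equation*
$$K(x,t)+F(x+t)+\int_x^\infty K(x,s)F(s+t)\,ds=0,\qquad 0\le x<t.\tag{2.4}$$

Define
$$h:=f_0-I,\qquad W:=f_0^\dagger f_0,\qquad w:=W-I.$$
Since $f_0\to I$, we can fix $a\ge0$ such that $f_0$ is invertible on $[a,+\infty)$. Its inverse is then bounded there. On that interval put
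$$q:=f_0'f_0^{-1},\qquad D:=\tfrac12(W-W^{-1}),\qquad E:=\tfrac12(W+W^{-1})-I.$$

**Proposition 2.2** *We have $|f_0'|\le c\tau$ and $w'=2f_0^\dagger f_0'$. On $[a,+\infty)$ the matrix $q$ is selfadjoint, and*
$$|q|\le c\tau,\qquad q'+q^2=V,\qquad q(x)=-Q(x)+\int_x^\infty q^2,\tag{2.5}$$
$$D+E=w,\qquad |D|+|E|\le c|w|,\qquad |E|\le c|w|^2,\qquad |D'(x)|+\int_x^\infty|D''|\le c\tau(x).\tag{2.6}$$

PROOF: By Proposition 2.1(a), $f_0'=-\int_x^\infty Vf_0$, which gives the first bound. The Wronskian $f_0^\dagger f_0'-f_0'^\dagger f_0$ is constant and vanishes at infinity. This gives the formula for $w'$ and $q=q^\dagger$. The Riccati equation follows from $f_0''=Vf_0$, and integrating it completes (2.5). For (2.6) use $E=\frac12w^2W^{-1}$, the bound $|D''|\le c(|V|+\tau^2)$, and (2.1). ∎

## 3. PRELIMINARIES

Here we introduce the decay condition that replaces the second moment. Let $\mathcal D$ be the vector space of continuous matrix functions $y$, defined for large $x$, such that
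$$|y(x)|=O\big(\tau(x)^{1/2}\big),\qquad \|y\|_{L^2(x,\infty)}=O(x^{-1/6}),\qquad x\to+\infty.\tag{3.1}$$
If $y$ is absolutely continuous on $[0,+\infty)$, tends to zero, and has $y'\in L^1$, we define the improper integral
$$\hat y(k):=\int_0^\infty e^{2ikx}y(x)\,dx,\qquad k\in\mathbf R\setminus\{0\}.$$
For any matrix function $X$ of $k$ we write
$$X^\sharp(k):=X(-k)+S_0X(k)S_0.$$

**Proposition 3.1**

(a) *If $y\in\mathcal D$, $z$ is continuous, and $|z(x)|\le c\big(|y(x)|+\tau(x)+\int_x^\infty\tau|y|\big)$ for large $x$, then $z\in\mathcal D$.*

(b) *Let $y\in L^2(\mathbf R)$ have a bounded Fourier transform. If for large $x$ it is locally absolutely continuous with $|y'|\le c\tau$, then $y\in\mathcal D$.*

(c) *Let $y$ be absolutely continuous on $[0,+\infty)$ with $y\to0$ and $|y'|\le c\tau$. If $\hat y^\sharp$ is bounded near $k=0$, then $y\in\mathcal D$.*

PROOF: (a) By (2.1), $\tau$ satisfies (3.1). The integral term is $O(\tau^{1/2})$. It is also at most $\int_0^\infty\tau(s)|y(x+s)|\,ds$, so by Minkowski's inequality its norm in $L^2(L,\infty)$ is at most $\|\tau\|_{L^1}\|y\|_{L^2(L,\infty)}$.

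(b) Take $0\le\rho\in C_0^\infty(0,1)$ with integral one, and set $y_\ell(x):=\int\rho(t)\,y(x+\ell t)\,dt$ for $\ell>0$. The Fourier transform of $y_\ell$ is that of $y$ multiplied by a fixed Schwartz function evaluated at $\ell$ times the frequency. Thus, with $c$ independent of $\ell$,
$$\|y_\ell\|_{L^\infty}\le c\,\ell^{-1},\qquad \|y_\ell\|_{L^2}\le c\,\ell^{-1/2}.$$
For large $x$ we also have $|y(x)-y_\ell(x)|\le c\,\ell\,\tau(x)\le c\,\ell/x$. Therefore
$$|y(x)|\le c\big(\ell^{-1}+\ell\,\tau(x)\big),\qquad \|y\|_{L^2(x,\infty)}\le c\big(\ell^{-1/2}+\ell\,x^{-1/2}\big).$$
Choose $\ell=\tau(x)^{-1/2}$ in the first inequality and $\ell=x^{1/3}$ in the second.

(c) Extend $y$ by $y(-x):=S_0y(x)S_0$ for $x>0$. The distributional derivative of the extension is a finite measure $\mu$, and $\int e^{-2ikx}d\mu=2ik\,\hat y^\sharp(k)$. Hence $\hat y^\sharp=O(1/k)$, and so $\hat y^\sharp\in L^2\cap L^\infty$. Let $y_1\in L^2(\mathbf R)$ satisfy $\int e^{-2ikx}y_1\,dx=\hat y^\sharp(k)$. Then $y_1'=\mu$, so $y-y_1$ is constant. The constant is zero because $y\to0$ and $y_1\in L^2$. Now (b) applies. ∎

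To connect $w$ with the potential, define
$$p(x):=\int_x^\infty(t-x)\,\widetilde V(t)\,dt,\qquad R(x):=\int_x^\infty Q^2.$$
Then $p'=R-Q$ and $|p'|\le c\tau$. Two integrations by parts give
$$2\hat p(k)=\int_0^\infty\frac{1+2ikx-e^{2ikx}}{2k^2}\,\widetilde V(x)\,dx=\Gamma(k).\tag{3.2}$$

**Theorem 3.2** *If one of the functions $h$, $w$, $p$ belongs to $\mathcal D$, then all three do. In that case $R=O(\tau^{3/2})$ and $w-2p\in L^1(\mathbf R^+)$. In particular, $\hat w(k)-\Gamma(k)$ then converges as $k\to0$.*

PROOF: For $x\ge a$ put $g(x):=-\int_x^\infty q$ and $r(x):=\int_x^\infty q^2$. By (2.5),
$$d:=g'-p'=r-R=\int_x^\infty(q^2-Q^2).\tag{3.3}$$

*Step 1: comparison of $g$, $h$, and $w$.* We have $w=h+h^\dagger+h^\dagger h$. Integrating $h'=g'f_0$, $g'=h'f_0^{-1}$, and $2h'=(f_0^\dagger)^{-1}w'$ by parts, we obtain
$$h=gf_0+\int_x^\infty gf_0',\qquad g=hf_0^{-1}+\int_x^\infty h\,(f_0^{-1})',$$
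$$2h=(f_0^\dagger)^{-1}w+\int_x^\infty[(f_0^\dagger)^{-1}]'\,w.$$
By Proposition 3.1(a), if one of $g,h,w$ is in $\mathcal D$, then so are the other two. Suppose this is the case. From $f_0'=qf_0$, $g'=q$, and $w'=2f_0^\dagger qf_0$ we get
$$\big[w-2f_0^\dagger(g-g^2)f_0\big]'=2f_0^\dagger(qg^2+g^2q)f_0.$$
Hence
$$|w-2g|\le c\Big(|g|^2+|g||h|+\int_x^\infty\tau|g|^2\Big).$$
The right side is integrable because $g,h\in L^2$ and $x\tau(x)$ is bounded. So $w-2g\in L^1(a,\infty)$.

*Step 2: if $p=O(\tau^{1/2})$, then $R=O(\tau^{3/2})$ and $g-p=O(\tau)$.* Since $Q=R-p'$ and $Q'=-V$,
$$R=\int_x^\infty RQ+pQ-\int_x^\infty pV.$$
The nonnegative matrix $R$ decreases with $x$, so the first term has norm at most $|R(x)|\int_x^\infty\tau$. For large $x$ it can be absorbed on the left. The other two terms are $O(\tau^{3/2})$, and hence so is $R$.

Next we use the identities
$$q^2-Q^2=(qd+dp')+(p'R+Rp')-R^2,\qquad \int_x^\infty p'R=-pR+\int_x^\infty pQ^2.$$
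Since $\int_x^\infty|Q|^2\le\operatorname{tr}R$, the integral of $p'R$ is $O(\tau^2)$. The same holds for its adjoint and, by (2.1), for the integral of $R^2$. Thus (3.3) gives
$$\sup_{t\ge x}|d(t)|\le c\,\tau(x)^2+c\,\sup_{t\ge x}|d(t)|\int_x^\infty\tau.$$
It follows that $d=O(\tau^2)$, and so $g-p=-\int_x^\infty d=O(\tau)$.

*Step 3: if $g=O(\tau^{1/2})$, then $p=O(\tau^{1/2})$.* Indeed,
$$r=\int_x^\infty g'q=-gq-\int_x^\infty g\,(V-q^2)=O(\tau^{3/2}).$$
From $Q=r-q$ we get $\operatorname{tr}R\le2\operatorname{tr}r+2\int_x^\infty\operatorname{tr}r^2=O(\tau^{3/2})$. Hence $d=O(\tau^{3/2})$ and $g-p=O(\tau^{1/2})$.

By Steps 2 and 3, if either $g$ or $p$ is in $\mathcal D$, then $R=O(\tau^{3/2})$ and $g-p=O(\tau)$. Both functions are then in $\mathcal D$, and their difference is integrable. Step 1 and (3.2) complete the proof. ∎

## 4. THE JOST MATRIX AND THE SCATTERING MATRIX

We now express $J(k)$ and $S(k)$ as limits of solutions of differential equations whose coefficients carry a factor $k$. For $x\ge a$ set
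$$\chi:=\varphi'-q\varphi,\qquad u:=f_0^{-1}\varphi,\qquad v:=f_0^\dagger\chi=f_0^\dagger\varphi'-f_0'^\dagger\varphi,$$
$$Z(k,x):=e^{ikx}(\chi-ik\varphi),\qquad \mathcal J(k,x):=e^{ikx}(v-iku).$$

**Proposition 4.1** *Let $k\ne0$ be real and $x\ge a$.*

(a) *The matrices $Z(k,x)$ and $\mathcal J(k,x)$ are invertible, both tend to $J(k)$ as $x\to+\infty$, and*
$$Z'(k,x)=-e^{2ikx}q(x)\,Z(-k,x).\tag{4.1}$$

(b) *The matrix $U(k,x):=-\mathcal J(-k,x)\mathcal J(k,x)^{-1}$ is unitary and tends to $S(k)$ as $x\to+\infty$. The matrix $T(k,x):=\mathcal J(k,x)\mathcal J(k,a)^{-1}$ is bounded uniformly in $k$ and $x$. They satisfy*
$$U'=ik\big[e^{-2ikx}D+e^{2ikx}UDU+EU+UE\big],\tag{4.2}$$
$$T'=-ik\big[e^{2ikx}DU+E\big]T.\tag{4.3}$$

PROOF: By (1.2) and the constancy of the Wronskian, $\varphi^\dagger\varphi'$ is selfadjoint. Hence so is $u^\dagger v=\varphi^\dagger\chi$, and for $\xi\in\mathbf C^n$
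$$|Z(\pm k,x)\xi|^2=k^2|\varphi\xi|^2+|\chi\xi|^2,\qquad |\mathcal J(\pm k,x)\xi|^2=k^2|u\xi|^2+|v\xi|^2.\tag{4.4}$$
By (1.2), $\varphi\xi$ and $\varphi'\xi$ cannot vanish together unless $\xi=0$. This proves the invertibility and the unitarity. The limits follow from (2.3), because $f_0\to I$ and $q\to0$.

From (2.5) we have $\varphi'=q\varphi+\chi$ and $\chi'=-k^2\varphi-q\chi$, which give (4.1). By (4.1), (4.4), and Gronwall's inequality, $|Z(k,x)\xi|\le c|Z(k,a)\xi|$. The two quantities in (4.4) are uniformly comparable, so $T$ is bounded.

Finally, $u'=W^{-1}v$ and $v'=-k^2Wu$. Therefore
$$\mathcal J'(k,x)=ik\big[e^{2ikx}D\,\mathcal J(-k,x)-E\,\mathcal J(k,x)\big],$$
and (4.2) and (4.3) follow. ∎

Let $J_0^+$ be the Moore–Penrose inverse of $J_0$, so that $J_0J_0^+=P_-$ and $J_0^+P_-=J_0^+$. Put
$$u_0:=f_0(a)^{-1}\varphi(0,a),\qquad w_a:=\int_0^aw(x)\,dx.$$

**Proposition 4.2** *The matrices $U(k,a)$, $k\mathcal J(k,a)^{-1}$, $Z(-k,a)Z(k,a)^{-1}$, and $kZ(k,a)^{-1}$ extend analytically to a neighborhood of $\mathbf R$. Moreover,*
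$$U(0,a)=S_0,\qquad \dot U(0,a)=2iP_+w_aP_++2iP_-(aI-u_0J_0^+)P_-.\tag{4.5}$$

PROOF: The four matrices are meromorphic in $k$. At $x=a$ the right sides in (4.4) are at least $ck^2|\xi|^2$ for small real $k$. So all four are bounded for small real $k\neq 0$, and they have no pole at $0$.

Since $(f_0^\dagger\varphi'-f_0'^\dagger\varphi)'=-k^2f_0^\dagger\varphi$ on $\mathbf R^+$, we have
$$u(k,a)=u_0+O(k^2),\qquad v(k,a)=J_0+k^2v_2+O(k^4),\qquad v_2:=-\int_0^af_0(x)^\dagger\varphi(0,x)\,dx.$$
Write $Y(k):=e^{2ika}U(k,a)=Y_0+kY_1+O(k^2)$. At $x=a$ it satisfies $Y(iku-v)=iku+v$. The terms of orders $0$ and $1$ give
$$Y_0J_0=-J_0,\qquad Y_1J_0=i(Y_0-I)u_0.$$
Thus the unitary matrix $Y_0$ equals $-I$ on $\operatorname{Ran}J_0$ and $I$ on $u_0\operatorname{Ker}J_0$. The matrix $u_0$ is injective on $\operatorname{Ker}J_0$ by (1.2). Counting dimensions, we get $u_0\operatorname{Ker}J_0=\operatorname{Ran}P_+$ and $Y_0=S_0$. It follows that $Y_1P_-=-2iP_-u_0J_0^+$.

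For $\xi\in\operatorname{Ker}J_0$, the terms of order $2$ give $iY_1u_0\xi=2P_+v_2\xi$. Also $\varphi(0,x)\xi=f_0(x)u_0\xi$ for all $x\ge0$, since both sides have the same Cauchy data at $a$. Hence $Y_1P_+=2iP_+(aI+w_a)P_+$. Now (4.5) follows from $\dot U(0,a)=Y_1-2iaS_0$. ∎

## 5. SMALL-$k$ BEHAVIOR OF $J(k)$ AND $S(k)$

In this section $k$ is real. We first integrate (4.2) and (4.3) under the assumption $w\in\mathcal D$. We then show that this assumption holds whenever $S(k)-S(0)=O(k)$. The key estimate concerns the improper integral
$$G(k,x):=\int_x^\infty e^{2ikt}D(t)\,dt,\qquad x\ge a,\quad k\ne0.$$

**Proposition 5.1** *If $w\in\mathcal D$, then as $k\to0$*
$$k\,G(k,a)\to0,\qquad |k|\int_a^\infty|w(x)|\,|G(k,x)|\,dx\to0.$$

PROOF: Two integrations by parts and (2.6) give
$$|G(k,x)|\le c\Big(\frac{|w(x)|}{|k|}+\frac{\tau(x)}{k^2}\Big).\tag{5.1}$$
Let $L$ be large and put $\eta(L):=\sup_{x\ge L}x\tau(x)$, so that $\eta(L)\to0$ as $L\to+\infty$. By (3.1) and the Cauchy–Schwarz inequality on dyadic intervals, $\int_a^{2L}|w|\le cL^{1/3}$. Also by (3.1), there is a point $x_L\in[L,2L]$ with $|w(x_L)|\le cL^{-2/3}$. Split the integral defining $G$ at $x_L$ and use (5.1) there. This gives
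$$|G(k,x)|\le c\Big(L^{1/3}+\frac1{|k|L^{2/3}}+\frac{\eta(L)}{k^2L}\Big),\qquad a\le x\le L.\tag{5.2}$$
On $(L,+\infty)$ we use (5.1), together with
$$\int_L^\infty|w|^2\le cL^{-1/3},\qquad \int_L^\infty|w|\,\tau\le cL^{-1/6}\,\eta(L)L^{-1/2}.$$
Adding the contributions of the two ranges, we find
$$|k|\int_a^\infty|w||G|\,dx\le c\Big(|k|L^{2/3}+L^{-1/3}+\frac{\eta(L)}{|k|L^{2/3}}\Big),$$
with $c$ independent of $L$. Fix $\delta>0$ and take $L=(\delta/|k|)^{3/2}$. As $k\to0$ the right side tends to $c\delta$, and $\delta$ is arbitrary. The same choice in (5.2) gives $kG(k,a)=O(|k|^{1/2})$. ∎

If $w\in\mathcal D$, then $E$ is integrable by (2.6), and we can define the constant matrices
$$E_0:=\int_a^\infty E(x)\,dx,\qquad \Lambda:=aI-u_0J_0^+-w_a-2E_0,\qquad C:=E_0-(w_a+E_0)S_0.\tag{5.3}$$

**Theorem 5.2** *Assume $w\in\mathcal D$, and let $T(k):=J(k)\mathcal J(k,a)^{-1}$. As $k\to0$ we have $k\hat w(k)\to0$ and*
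$$S(k)=S_0+ik\big[\hat w^\sharp(k)+2P_-\Lambda P_-\big]+o(k),\tag{5.4}$$
$$T(k)=I-ik\big[\hat w(k)S_0+C\big]+o(k).\tag{5.5}$$

PROOF: Since $D=w-E$,
$$G(k,a)=\hat w(k)-w_a-E_0+o(1),\tag{5.6}$$
so $k\hat w(k)\to0$.

Let $X_1(k,x)$ and $X_2(k,x)$ be uniformly bounded with $|X_1'|+|X_2'|\le c|k||w|$. Integration by parts and Proposition 5.1 give
$$\int_a^\infty e^{2ikx}X_1DX_2\,dx-X_1GX_2\big|_{x=a}=\int_a^\infty(X_1'GX_2+X_1GX_2')\,dx=o(1).$$
By Proposition 4.1(b) and (2.6), this applies to the pairs $(U,U)$ and $(I,UT)$. Since $U(k,a)=S_0+O(k)$, $T(k,a)=I$, and $kG(k,a)\to0$, we obtain
$$\int_a^\infty e^{2ikx}UDU\,dx=S_0G(k,a)S_0+o(1),\qquad \int_a^\infty e^{2ikx}DUT\,dx=G(k,a)S_0+o(1).$$
For each fixed $x$, (4.2) and (4.3) show that $U(k,x)\to S_0$ and $T(k,x)\to I$. Dominated convergence therefore applies to the terms containing $E$. Integrating (4.2) and (4.3) over $(a,+\infty)$, we get
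$$S(k)=U(k,a)+ik\big[G(-k,a)+S_0G(k,a)S_0+E_0S_0+S_0E_0\big]+o(k),$$
$$T(k)=I-ik\big[G(k,a)S_0+E_0\big]+o(k).$$
The second formula and (5.6) give (5.5). In the first formula, insert (4.5) and (5.6), and use
$$X+S_0XS_0=2P_+XP_++2P_-XP_-,\qquad XS_0+S_0X=2P_+XP_+-2P_-XP_-.$$
The constant terms in the $P_+$ block cancel, and those in the $P_-$ block give (5.4). ∎

**Proposition 5.3** *If $S(k)-S(0)=O(k)$ as $k\to0$, then $w\in\mathcal D$.*

PROOF: From (2.2), (2.4), and $F\in L^1(\mathbf R^+)$ we get $|F(x+t)|\le c\tau(x)$ for $t>x$. Hence $|F(2x)|\le c\tau(x)$. The same bound holds for $F_s$, since $\tau(x)\ge(1+x)^{-2}$.

The function $[S(k)-S(0)]/(ik)$ belongs to $L^2\cap L^\infty$. Define $\theta\in L^2(\mathbf R)$ by
$$\theta(t):=\frac1{2\pi}\int_{\mathbf R}\frac{S(k)-S(0)}{ik}\,e^{ikt}\,dk.$$
Its distributional derivative is $F_s$ plus a point mass at $t=0$. Therefore $\theta(t)=-\int_t^\infty F_s$ for $t>0$. By Proposition 3.1(b), $\theta(2x)$ belongs to $\mathcal D$. So does $\Phi(x):=\int_{2x}^\infty F$, which differs from $-\theta(2x)$ by decaying exponentials.

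By (2.2), $h(x)=\int_x^\infty K(x,t)\,dt$. Integrating (2.4) over $t>x$ therefore gives
$$h(x)+\Phi(x)+\int_x^\infty K(x,s)\,\Phi\Big(\frac{x+s}2\Big)ds=0.$$
Thus $|h|\le|\Phi|+c\int_x^\infty\tau|\Phi|$. Proposition 3.1(a) gives $h\in\mathcal D$, and Theorem 3.2 gives $w\in\mathcal D$. ∎

## 6. CRITERIA FOR DIFFERENTIABILITY AT $k=0$

We can now prove the main results. Differentiability of a function $X$ at $k=0$ means that $X(k)=X_0+kX_1+o(k)$ for some constant matrices $X_0$ and $X_1$.

**Theorem 6.1** *Let $V=V^\dagger\in L^1_1$, and let $A,B$ satisfy (1.2). The following are equivalent:*

(a) *$S(k)$ is differentiable at $k=0$ in $\mathbf R$.*

(b) *Condition (1.4) holds.*

(c) *$\hat w^\sharp(k)$ converges as $k\to0$.*

*When they hold, we have, with $\Lambda$ as in (5.3),*
$$\dot S(0)=i\lim_{k\to0}\int_0^\infty\big[e^{-2ikx}w(x)+e^{2ikx}S_0w(x)S_0\big]dx+2iP_-\Lambda P_-.\tag{6.1}$$
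*Likewise, $S(k)-S(0)=O(k)$ if and only if $\Gamma^\sharp$ is bounded near $0$, if and only if $\hat w^\sharp$ is bounded near $0$.*

PROOF: Since $\Gamma_e$ is even and $\Gamma_o$ is odd,
$$\Gamma^\sharp=2P_+\Gamma_eP_++2P_-\Gamma_eP_--2i\big(P_+\Gamma_oP_-+P_-\Gamma_oP_+\big).\tag{6.2}$$
The matrix $\Gamma_o$ is selfadjoint, and an odd function can only have the limit zero at $k=0$. So (b) says exactly that $\Gamma^\sharp$ converges.

Each of the three conditions in the last sentence of the theorem implies $w\in\mathcal D$. For the first, this is Proposition 5.3. For the second, use (3.2), Proposition 3.1(c) with $y=p$, and Theorem 3.2. For the third, use Proposition 3.1(c) with $y=w$.

We may therefore assume $w\in\mathcal D$ in proving every implication. Then (5.4) holds, so $S(0)=S_0$. By (5.4) and Theorem 3.2, the three functions
$$\frac{S(k)-S(0)}{ik},\qquad \hat w^\sharp(k),\qquad \Gamma^\sharp(k)$$
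differ from one another by functions that converge as $k\to0$. This proves all the equivalences, and (6.1) follows from (5.4). ∎

In the generic case, and for every boundary condition when $n=1$, the criterion is simply the existence of
$$\lim_{k\to0}\int_0^\infty\frac{\sin^2kx}{k^2}\,\big[V(x)-Q(x)^2\big]\,dx.$$
If $w$ is integrable, as it is for $V\in L^1_2$, then (6.1) becomes
$$\dot S(0)=2iP_+\Big(\int_0^\infty w\Big)P_++2iP_-\Big(\Lambda+\int_0^\infty w\Big)P_-.$$
Unlike (7.37) of [3], this formula does not require the Jordan form of $J(0)$.

**Theorem 6.2** *Let $V=V^\dagger\in L^1_1$, let $A,B$ satisfy (1.2), and put $M(k):=kJ(k)^{-1}$. The following are equivalent:*

(a) *$J$ and $M$ are differentiable at $k=0$ in $\overline{\mathbf C^+}$.*

(b) *$J$ and $M$ are differentiable at $k=0$ in $\mathbf R$.*

(c) *$\Gamma(k)$ converges as $k\to0$ in $\mathbf R$.*

*In particular, these properties do not depend on the boundary condition, and they imply that $S$ is differentiable at $k=0$.*

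PROOF: *(c) implies (b).* By Proposition 3.1(c) and Theorem 3.2, $w\in\mathcal D$ and $\hat w(k)$ converges. By (5.5), $T$ is differentiable at $0$ with $T(0)=I$. Now apply Proposition 4.2 to the factorizations
$$J(k)=T(k)\,\mathcal J(k,a),\qquad M(k)=k\mathcal J(k,a)^{-1}\,T(k)^{-1}.\tag{6.3}$$

*(b) implies (c).* Write $J=J_0+kJ_1+o(k)$ and $M=M(0)+k\dot M(0)+o(k)$. From $JM=kI$ we get $J_1M(0)+J_0\dot M(0)=I$, and hence
$$P_+=P_+J_1M(0).\tag{6.4}$$
The identities $S(k)J(k)=-J(-k)$ and $M(-k)S(k)=M(k)$ give
$$[S(k)+I]P_-=O(k),\qquad P_+[S(k)-I]=O(k),$$
where we used (6.4) for the second relation. Taking its adjoint and replacing $k$ by $-k$, we get $[S(k)-I]P_+=O(k)$. Thus $S(k)=S_0+O(k)$. By Proposition 5.3, $w\in\mathcal D$. So (5.5) holds and $T(k)\to I$.

By (6.3),
$$[T(k)-I]\,\mathcal J(k,a)=J(k)-\mathcal J(k,a),\qquad M(k)\,[T(k)-I]=k\mathcal J(k,a)^{-1}-M(k).$$
The right sides are differentiable at $0$, and they vanish there because the left sides tend to zero. Since $\mathcal J(0,a)=J_0$, it follows that $k^{-1}[T(k)-I]J_0$ and $k^{-1}M(0)[T(k)-I]$ converge. By (5.5) and (6.4), $\hat w(k)P_-$ and $P_+\hat w(k)$ converge. The remaining block converges too, because $P_-\hat w(k)P_+=[P_+\hat w(-k)P_-]^\dagger$. Theorem 3.2 now gives (c).

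*(b) implies (a).* Let $X$ be $J$ or $M$. By Proposition 2.1(b), the quotient $[X(k)-X(0)]/k$ is analytic and $O(1/k)$ in a small upper half disc. It is continuous up to the boundary except at $0$. By (b), it is bounded on that punctured boundary, so it is bounded in the half disc by the Phragmén–Lindelöf theorem. It has the same limit along the positive and negative real axes. By Lindelöf's theorem it has that limit as $k\to0$ in the closed half disc. For both theorems see Section 5.6 of [13].

Clearly (a) implies (b). The last assertion holds because (c) implies (1.4). ∎

## 7. MOMENT CONDITIONS AND HIGHER DERIVATIVES

This section compares the criteria with moment conditions. We first show that absolute convergence of the second moment is not needed in [3].

**Corollary 7.1** *If $\int_0^Lx^2V(x)\,dx$ converges as $L\to+\infty$, then $J(k)$, $kJ(k)^{-1}$, and $S(k)$ are differentiable at $k=0$ for every selfadjoint boundary condition.*

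PROOF: Integration by parts gives $Q(x)=o(x^{-2})$. Hence the improper integral $m(x):=\int_x^\infty t^2\widetilde V(t)\,dt$ exists, and $m(x)\to0$. The smooth bounded function $b(t):=(1+2it-e^{2it})/(2t^2)$ has $b(0)=1$ and $b'\in L^1(\mathbf R)$. By (3.2),
$$\Gamma(k)=-\int_0^\infty b(kx)\,m'(x)\,dx=m(0)+\int_0^\infty k\,b'(kx)\,m(x)\,dx.$$
After the substitution $t=|k|x$, the last integral tends to zero by dominated convergence. Theorem 6.2 applies. ∎

The next result extends the theorem of Martin on the scattering length [8] to matrix potentials, to all selfadjoint boundary conditions, and to the exceptional case.

**Corollary 7.2** *Suppose $V=V_1+V_2$, where $V_2\in L^1_2$ and either $V_1\ge0$ a.e. or $V_1\le0$ a.e. Then, for any selfadjoint boundary condition, $S$ is differentiable at $k=0$ if and only if $V\in L^1_2$.*

PROOF: Sufficiency follows from Corollary 7.1. Conversely, let $S$ be differentiable at $0$. By Theorem 6.1, $\operatorname{tr}\Gamma_e$ is bounded near $0$. Put $\tau_0(x):=\int_x^\infty|V|$. With the appropriate sign we have $|V|\le\pm\operatorname{tr}V+(n+1)|V_2|$. Hence, for small $k$,
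$$\int_0^\infty\frac{\sin^2kx}{k^2}\,|V|\,dx\le c+n\int_0^\infty\frac{\sin^2kx}{k^2}\,\tau_0^2\,dx.$$
The average of $k^{-2}\sin^2kx$ over $1/L\le k\le2/L$ is comparable to $\min(x,L)^2$, with absolute constants. So, for large $L$,
$$m(L):=\int_0^\infty\min(x,L)^2\,|V|\,dx\le c+c\int_0^Lx^2\tau_0^2\,dx+cL^2\int_L^\infty\tau_0^2\,dx.$$
Note that $m(L)=2\int_0^Lx\tau_0\,dx$ and $m(L)\ge L^2\tau_0(L)$. Since $x\tau_0(x)\to0$ and $\int_L^\infty\tau_0\to0$, the right side is at most $c+m(L)/2$ for large $L$. Thus $m$ is bounded, and $V\in L^1_2$. ∎

**Corollary 7.3** *If $V\in L^1_{4/3}$, then Theorems 6.1 and 6.2 remain true with $\widetilde V$ replaced by $V$ in (1.3).*

PROOF: Let $\Gamma_1$ be the function obtained from $\Gamma$ by this replacement. Each criterion, in either version, implies that $\Gamma^\sharp$ or $\Gamma_1^\sharp$ is bounded near $0$. It suffices to show that then $Q^2\in L^1_2$, because in that case $\Gamma-\Gamma_1$ converges.

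If $\Gamma^\sharp$ is bounded, then $R=O(\tau^{3/2})$ by Proposition 3.1(c) and Theorem 3.2. If $\Gamma_1^\sharp$ is bounded, then $p_1(x):=\int_x^\infty(t-x)V(t)\,dt$ is in $\mathcal D$ by Proposition 3.1(c). Since $Q=-p_1'$, we again get $R=p_1Q-\int_x^\infty p_1V=O(\tau^{3/2})$.

The hypothesis makes $x^{1/3}\tau$ integrable and $x^{4/3}\tau$ bounded. Therefore
$$\int_0^\infty x^2|Q|^2\,dx\le2\int_0^\infty x\operatorname{tr}R\,dx\le c\int_0^\infty x^{1/3}\tau\,(x^{4/3}\tau)^{1/2}\,dx<+\infty.\qquad∎$$

Section 4 also gives smoothness of every order. The following is a matrix counterpart of the smoothness result in [10], under a weaker hypothesis. For $N=1$ it shows that, under the hypothesis of [3], the three derivatives are continuous through $k=0$.

**Theorem 7.4** *Let $N$ be a positive integer. If $Q\in L^1_N$, and in particular if $V\in L^1_{N+1}$, then $J(k)$, $kJ(k)^{-1}$, and $S(k)$ are of class $C^N$ on $\mathbf R$.*

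PROOF: Choose $a$ so large that $\int_a^\infty|q|<\log2$ and $x|q(x)|\le1/2$ for $x\ge a$. With $\omega(x):=\min(x,L)^N$, (2.5) gives
$$\int_a^\infty\omega|q|\le\int_a^\infty\omega|Q|+\int_a^\infty x\,\omega|q|^2\le c+\frac12\int_a^\infty\omega|q|.$$
Letting $L\to+\infty$, we see that $x^Nq$ is integrable. Iterating (4.1) gives
$$J(k)=[I+\alpha(k)]\,Z(k,a)+\beta(k)\,Z(-k,a).$$
Here $\alpha$ and $\beta$ are the sums, over even and odd $m\ge1$ respectively, of
$$(-1)^m\int_{x_1>\dots>x_m>a}e^{2ik(x_1-x_2+x_3-\cdots)}\,q(x_1)\cdots q(x_m)\,dx_1\cdots dx_m.$$
The alternating sum in the exponent lies in $[0,x_1]$. So for $j\le N$ the $j$th derivative of this term is bounded by $\|(2x)^jq\|_{L^1}\|q\|_{L^1}^{m-1}/(m-1)!$, with norms taken over $(a,+\infty)$. Thus $\alpha,\beta\in C^N$, and $|\alpha|+|\beta|\le e^{\|q\|_{L^1}}-1<1$.

The matrix $s(k):=Z(-k,a)Z(k,a)^{-1}$ is unitary by (4.4) and analytic by Proposition 4.2. Hence $\Omega:=I+\alpha+\beta s$ is invertible and of class $C^N$. The assertion now follows from Proposition 4.2 and
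$$J(k)=\Omega(k)Z(k,a),\quad kJ(k)^{-1}=kZ(k,a)^{-1}\Omega(k)^{-1},\quad S(k)=-\Omega(-k)s(k)\Omega(k)^{-1}.\quad∎$$

## 8. EXPLICIT EXAMPLES

The two examples below show that neither the term $Q^2$ nor the projections $P_\pm$ can be removed from (1.4).

**Example 8.1 (the exponent $4/3$ is sharp).** Let $n=1$, take a nonzero $\rho\in C_0^\infty(0,1)$ with $\rho\ge0$, and put
$$\zeta(x):=\sum_{j=1}^\infty\frac1{j^2\ell_j}\,\rho\Big(\frac{x-8^j}{\ell_j}\Big),\qquad \ell_j:=\frac{4^j}j.$$
The summands have disjoint supports, and $\zeta\in L^1$. For $0\le\gamma\le2$, the $j$th summand contributes an amount comparable to $j^2\,8^{j\gamma}16^{-j}$ to $\int x^\gamma|\zeta''|$. It contributes an amount comparable to $j^{-1}8^{j(\gamma-2)}$ to $\int x^\gamma(\zeta')^2$. Hence $\zeta''$ and $(\zeta')^2$ belong to $L^1_\gamma$ for every $\gamma<4/3$, while $\int x^2(\zeta')^2=+\infty$. Integration by parts and Fatou's lemma give, as $k\to0$,
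$$\int_0^\infty\frac{\sin^2kx}{k^2}\,\zeta''\,dx=2\int_0^\infty\zeta\cos2kx\,dx\to2\int_0^\infty\zeta\,dx,\qquad
\int_0^\infty\frac{\sin^2kx}{k^2}\,(\zeta')^2dx\to+\infty.$$

First take $V=\zeta''$. Then $\int k^{-2}\sin^2(kx)\,V\,dx$ converges as $k\to0$. But $\widetilde V=\zeta''-(\zeta')^2$, so $\Gamma_e(k)\to-\infty$. By Theorem 6.1, $S$ is not differentiable at $0$ for any boundary condition.

Next take $V=\zeta''+(\zeta')^2$. Now $\int k^{-2}\sin^2(kx)\,V\,dx\to+\infty$. But $f_0=e^\zeta$, so $w=e^{2\zeta}-1$ is integrable. By Theorem 6.1(c), $S$ is differentiable at $0$ for every boundary condition.

Thus, in each class $L^1_\gamma$ with $1\le\gamma<4/3$, the criterion without $Q^2$ is neither sufficient nor necessary.

**Example 8.2 (dependence on the boundary condition).** Let $n=2$ and
$$V(x)=\nu(x)\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad \nu(x):=\frac{\varepsilon}{(x+2)^3\log(x+2)},$$
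where $\varepsilon>0$ is so small that $f_0(0)$ is invertible. Corollary 7.3 applies.

The Dirichlet condition $A=0$, $B=I$ is generic. Since $\int x^2\nu\,dx=+\infty$, Fatou's lemma gives $\int k^{-2}\sin^2(kx)\,\nu\,dx\to+\infty$. So $S$ is not differentiable at $0$.

Now let $\Pi:=\operatorname{diag}\{1,0\}$ and
$$A=f_0(0)\,\Pi,\qquad B=f_0'(0)\,\Pi+[f_0(0)^\dagger]^{-1}(I-\Pi).$$
These matrices satisfy (1.2) and give $J_0=I-\Pi$. Hence $P_+=\Pi$ and $P_\pm VP_\pm=0$. For the off-diagonal block,
$$\int_0^\infty\frac{|2kx-\sin2kx|}{k^2}\,\nu\,dx\le c|k|\int_0^{1/|k|}\frac{dx}{\log(x+2)}+\frac c{|k|}\int_{1/|k|}^\infty\frac{dx}{x^2\log(x+2)}\to0.$$
So, for the same potential, $S$ is differentiable at $0$ under this exceptional boundary condition. By Theorem 6.2, $J(k)$ and $kJ(k)^{-1}$ are nevertheless not both differentiable there.
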